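\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{{\bf k}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\ohom}{OHOM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\title{When Ordered Homomorphism Complexes Support Cellular Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when an ordered homomorphism complex supports a minimal free resolution of its ideal. This happens if and only if the ideal obtained by doubling every vertex of the test complex is linearly presented. The criterion needs no hypothesis on the target, and it applies to the complex of boxes of any monomial ideal generated in one degree. We then characterize, by forbidden configurations, the targets that work for every test complex. Recognizing these targets takes polynomial time for flag complexes and is coNP-complete in general.
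\end{abstract}

\maketitle

\section{Introduction}

A cellular resolution encodes the syzygies of a monomial ideal in $S:=\field[x_1,\ldots,x_m]$ by the cells of a labeled complex. For an ideal generated in one degree, a natural candidate is the complex of boxes of Nagel and Reiner \cite{NR}. They proved that it supports a minimal resolution when the ideal is strongly stable or squarefree strongly stable. Dochtermann and Engstr\"om \cite{DE} viewed it as a homomorphism complex and extended this to cointerval hypergraphs. Braun, Browder, and Klee \cite{BBK} attached an ideal $I_{G,H}$ and a complex $\ohom(G,H)$ to any two ordered simplicial complexes. Their main theorem says that if the target $H$ is cointerval, then $\ohom(G,H)$ supports a minimal resolution of $I_{G,H}$ for every $G$, even after truncation in the revlex order.

Later work explains cointerval ideals through mapping cones \cite{DM}, co-letterplace ideals \cite{FGH}, and chordal clutters \cite{DGP}, and shows that complexes of boxes support certain linear strands \cite{AV}. These results give sufficient conditions. Exact answers are available in the multipartite case, where different positions in a generator use disjoint sets of variables; see Yang \cite{Yang} and Nematbakhsh \cite{Nem}. The combinatorial counterpart of that case is the theory of lopsided, or ample, sets \cite{Law,BCDK}, which Chepoi and Maat \cite{CM} recently extended to arbitrary Cartesian products. For ordered homomorphism ideals the positions share variables, and then even a linear resolution need not be supported on the complex of boxes.

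This paper replaces the cointerval hypothesis by necessary and sufficient conditions. There are three contributions.
\begin{enumerate}
\item For arbitrary $G$ and $H$, the complex $\ohom(G,H)$ supports a resolution of $I_{G,H}$ if and only if $I_{G[2],H}$ is linearly presented, where $G[2]$ is $G$ with every vertex doubled. In that case the subcomplexes that must be acyclic are collapsible. We prove this for every complex of boxes (Theorem~\ref{main}).
\item The construction works for every $G$ if and only if $H$ contains no \emph{jam}. If $H$ contains a jam, then the first syzygies of the ideals $I_{G,H}$ are arbitrarily far from linear (Theorem~\ref{targets}). We also find all targets for which the theorem of \cite{BBK} holds with its revlex truncations (Theorem~\ref{revlex}).
\item For graphs and flag complexes we reduce jams to explicit patterns of edges that can be found in polynomial time (Theorem~\ref{ladder}). For $4$-dimensional complexes, deciding that there is no jam is coNP-complete (Theorem~\ref{hard}).
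\end{enumerate}
The second item has a precedent for unordered graphs. Brightwell and Winkler \cite{BW} and Dochtermann \cite{Doc} showed that all homomorphism complexes into a graph are connected, or equivalently contractible, exactly when the graph is dismantlable.

The paper proceeds as follows. Section~\ref{background} fixes notation and defines blow-ups. Section~\ref{resolutions} proves the doubling criterion. Section~\ref{properties} classifies the targets, and Section~\ref{recognition} treats their recognition.

\section{Background and Fundamental Constructions}\label{background}

In this section we recall complexes of boxes and homomorphism complexes, and we define blow-ups. Our reference for cellular resolutions is \cite{MS}. Homology is taken over the arbitrary field $\field$.

\subsection{Complexes of boxes}

\begin{definition}
A \emph{box} of a set $M\subseteq[m]^n$ is a nonempty product $W=W_1\times\cdots\times W_n\subseteq M$. We identify it with the product of the simplices on the $W_i$. The boxes of $M$ form a polyhedral complex $X(M)$.
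\end{definition}

In the boundary of $W$, deleting an element of $W_j$ that has $t$ smaller elements in $W_j$ carries the sign
\begin{equation}\label{sign}
(-1)^{t+\sum_{l<j}(|W_l|-1)}.
\end{equation}
We write $\phi[i\to b]$ for the tuple obtained from $\phi$ by changing its $i$-th entry to $b$. Two vertices of $X(M)$ are adjacent exactly when they differ in one entry.

A \emph{word} of length $n$ is a weakly increasing map $\phi:[n]\to[m]$. Words correspond bijectively to monomials of degree $n$ by $x_\phi:=\prod_i x_{\phi(i)}$. A set $M$ of words of length $n$ defines the ideal $I(M):=(x_\phi:\phi\in M)$. The least common multiple of the vertex labels of a box $W$ is $x_W=\prod_i\prod_{a\in W_i}x_a$, of degree $n+\dim W$. Hence a resolution supported on $X(M)$ is automatically linear and minimal.

\subsection{Resolutions and first syzygies}

For $\alpha\in\mathbb Z^m$, let $M_\alpha$ consist of the $\phi\in M$ with $|\phi^{-1}(a)|\le\alpha_a$ for all $a$.

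\begin{definition}
A set of words $M$ is \emph{fully connected}, respectively \emph{fully acyclic}, if every nonempty $X(M_\alpha)$ is connected, respectively acyclic.
\end{definition}

By \cite[Proposition 4.5]{MS}, $X(M)$ supports a resolution of $I(M)$ if and only if $M$ is fully acyclic. The ideal $I(M)$ is \emph{linearly presented} if its first syzygies are generated in degree $n+1$. The next fact is standard.

\begin{proposition}\label{syz}
Suppose the first syzygies of $I(M)$ are generated in degrees at most $n+d$. Then any two words of $M_\alpha$ are joined by a sequence in $M_\alpha$ whose consecutive terms $\phi,\psi$ satisfy $\deg\lcm(x_\phi,x_\psi)\le n+d$.
\end{proposition}

\begin{proof}
The syzygies of multidegree $\alpha$ are the vectors in $\field^{M_\alpha}$ with sum zero. Being joined by such a sequence is an equivalence relation on $M_\alpha$. A multiple of a multihomogeneous syzygy of degree at most $n+d$ is supported on one class. So every vector with sum zero has sum zero on each class, and there is at most one class.
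\end{proof}

\subsection{Homomorphism complexes and blow-ups}

Let $G$ and $H$ be simplicial complexes with vertex sets $[n]$ and $[m]$. Let $\Hom(G,H)$ be the set of words that map each face of $G$ injectively onto a face of $H$. The \emph{ordered homomorphism ideal} and \emph{complex} of \cite{BBK} are
\[I_{G,H}:=I(\Hom(G,H)),\qquad \ohom(G,H):=X(\Hom(G,H)).\]
In the revlex order, $x_\phi>x_\psi$ when $\phi(i)<\psi(i)$ at the last position where the words differ. A superscript $\ge\beta$ keeps only the words with $x_\phi\ge x^\beta$, and we put $\ohom(G,H)^{\ge\beta}_\alpha:=X(\Hom(G,H)^{\ge\beta}_\alpha)$.

The \emph{right link} of a vertex is the restriction of its link to the larger vertices. Recursively, a complex is \emph{cointerval} if the right links of its vertices are cointerval and weakly decrease under inclusion as the vertex increases. Theorem 3.4 of \cite{BBK} states that if $H$ is cointerval, then every nonempty $\ohom(G,H)_\alpha^{\ge\beta}$ is contractible.

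\begin{definition}
Let $\pi:[n']\to[n]$ be a weakly increasing surjection. The \emph{box of} a word $\gamma$ of length $n'$ is $\prod_i\gamma(\pi^{-1}(i))$. The \emph{blow-up} $M^\pi$ is the set of words of length $n'$ whose boxes lie in $M$. If all fibers of $\pi$ have size $N$, we denote it by $M[N]$.
\end{definition}

Thus $I(M[2])$ is generated by the monomials $x_{a_1}x_{b_1}\cdots x_{a_n}x_{b_n}$ such that
\[a_1\le b_1\le\cdots\le a_n\le b_n\quad\text{and}\quad (x_{a_1},x_{b_1})\cdots(x_{a_n},x_{b_n})\subseteq I(M).\]
Every blow-up is obtained by repeatedly doubling a single position.

Let $G[N]$ be obtained from $G$ by replacing each vertex with $N$ consecutive copies. Its faces are the sets that project injectively onto faces of $G$. Directly from the definitions,
\begin{equation}\label{homblow}
\Hom(G[N],H)=\Hom(G,H)[N].
\end{equation}

\section{Doubling and resolutions of ideals}\label{resolutions}

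In this section we show that exactness of the whole cellular complex is decided by the first syzygies of one larger ideal.

\begin{definition}
Let $\phi,\psi\in M$. An \emph{exchange from $\phi$ toward $\psi$} is a position $i$ such that, with $b=\psi(i)$,
\[b\ne\phi(i),\qquad \phi^{-1}(b)\subseteq\psi^{-1}(b),\qquad \phi[i\to b]\in M.\]
The set $M$ has the \emph{exchange property} if an exchange exists whenever $\phi\ne\psi$.
\end{definition}

\begin{theorem}\label{main}
For a nonempty set $M$ of words of length $n$, the following are equivalent.
\begin{enumerate}
\item $X(M)$ supports a minimal free resolution of $I(M)$.
\item $X(M^\pi)$ supports a minimal free resolution of $I(M^\pi)$ for every blow-up $M^\pi$.
\item $I(M[2])$ is linearly presented.
\item $M[2]$ has the exchange property.
\item Every nonempty $X(M_\alpha)$ is collapsible.
\end{enumerate}
In particular, condition {\rm(1)} does not depend on the field.
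\end{theorem}

The theorem applies to every truncation $\Hom(G,H)^{\ge\beta}$. Without truncation, \eqref{homblow} gives the following form.

\begin{corollary}
For any $G$ and $H$, the complex $\ohom(G,H)$ supports a minimal free resolution of $I_{G,H}$ if and only if $I_{G[2],H}$ is linearly presented.
\end{corollary}

\begin{remark}
The doubling cannot be omitted. For $M=\{12,23\}$, the ideal $(x_1x_2,x_2x_3)$ has a linear resolution, but $X(M)$ consists of two points.
\end{remark}

We prove the implications in cyclic order, after two lemmas that are used throughout.

\subsection{Restrictions and exchanges}

Let $\D=(D_1,\ldots,D_m)$, where each $D_a$ is a family of subsets of $[n]$ closed under taking subsets. Put
\[M_\D:=\{\phi\in M:\phi^{-1}(a)\in D_a\text{ for all }a\}.\]
For instance, a restriction of this kind can forbid chosen values at chosen positions.

\begin{lemma}[Restriction Lemma]\label{restrict}
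If $M$ is fully connected, or fully acyclic, then so is $M_\D$.
\end{lemma}

\begin{proof}
We may impose the conditions one at a time, so assume the only condition is $\phi^{-1}(a)\in D$. Each $M_\alpha$ inherits the hypothesis, and $(M_\D)_\alpha=(M_\alpha)_\D$. It therefore suffices to show that $X(M_\D)$ is connected, or acyclic, when it is nonempty.

For a box $W$ put $T(W):=\{i:a\in W_i\}$. This set grows with $W$ and equals $\phi^{-1}(a)$ for some vertex $\phi$ of $W$. So $X(M_\D)$ consists of the boxes with $T(W)\in D$. The subcomplex $Y_s$ of boxes of $M$ with $|T(W)|\le s$ has the form $X(M_\alpha)$. Let $s_0$ be least with $Y_{s_0}\neq\emptyset$.

The values of $T$ at the ends of an edge are comparable under inclusion. Hence $T$ is constant on the connected complex $Y_{s_0}$. If a vertex has $|T|=s>s_0$, join it to $Y_{s_0}$ by a path in $Y_s$. The first change of $T$ on this path is to a proper subset. Repeating from there, we join every vertex to $Y_{s_0}$ by a path along which $T$ weakly decreases. Thus $X(M_\D)$ contains $Y_{s_0}$ and is connected.

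Suppose $M$ is fully acyclic. For $s>s_0$ the relative chain complex $C(Y_s,Y_{s-1})$ is exact, and it splits as a direct sum according to the value of $T$. The corresponding relative complex for $X(M_\D)$ consists of the summands with $T\in D$, so it is exact too. Therefore $X(M_\D)$ has the homology of the acyclic complex $Y_{s_0}$.
\end{proof}

\begin{lemma}[Exchange Lemma]\label{exchange}
A set of words is fully connected if and only if it has the exchange property.
\end{lemma}

\begin{proof}
An exchange produces a neighbor of $\phi$ that agrees with $\psi$ in one more position and whose monomial divides $\lcm(x_\phi,x_\psi)$. Repeated exchanges therefore connect each $X(M_\alpha)$.

Conversely, let $M$ be fully connected and let $\phi\neq\psi$ lie in $M$. Let $D_a$ consist of the subsets of $\phi^{-1}(a)$ and the subsets of $\psi^{-1}(a)$. By Lemma~\ref{restrict}, $\phi$ has a neighbor $\phi[i\to b]$ in $M_\D$. The set $\phi^{-1}(b)\cup\{i\}$ lies in $D_b$ and is not contained in $\phi^{-1}(b)$. It is therefore contained in $\psi^{-1}(b)$, so $i$ is an exchange.
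\end{proof}

\subsection{Passing to blow-ups}

\begin{lemma}[Doubling Lemma]\label{double}
Every blow-up of a fully acyclic set of words is fully acyclic.
\end{lemma}

\begin{proof}
It suffices to treat the set $M'$ obtained from $M$ by doubling position $i$. Fix $\alpha$ with $Y:=X(M'_\alpha)$ nonempty. Deleting either copy of $i$ from a word of $M'_\alpha$ leaves a word of $M_\alpha$. Let $p$ and $q$ be the least and greatest values of $\phi(i)$ for $\phi\in M_\alpha$. If $p=q$, then $Y\cong X(M_{\alpha-e_p})$ is acyclic, where $e_p$ is the unit vector. So assume $p<q$.

For a box $U$ of $M'$, let $U_-$ and $U_+$ be its factors at the two copies of $i$. Then $\max U_-\le\min U_+$. \emph{Merging} these factors into $U_-\cup U_+$ gives a box $W$ of $M$. If they are disjoint then $x_U=x_W$, and if they meet in $c$ then $x_U=x_cx_W$.

For $p\le c<d\le q$, let $Y_{c,d}\subseteq Y$ be defined by $\max U_-\le c$ and $\min U_+\ge d$. We claim it is nonempty and acyclic. Let $Z$ be obtained from $X(M_\alpha)$ by forbidding, at position $i$, the values strictly between $c$ and $d$. Let $Z_0,Z_1\subseteq Z$ be defined by $\max W_i\le c$ and by $\min W_i\ge d$. All three are nonempty, and they are acyclic by Lemma~\ref{restrict}. Define $t:Z\to[0,1]$ by adding the barycentric coordinates of the values at least $d$ in the $i$-th factor. The open sets $t^{-1}[0,1)$ and $t^{-1}(0,1]$ deformation retract onto $Z_0$ and $Z_1$. Merging identifies their intersection with $Y_{c,d}\times(0,1)$. The claim follows from the Mayer--Vietoris sequence.

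The boxes of $Y$ with $U_-\cap U_+=\emptyset$ form the subcomplex $Y':=\bigcup_{c=p}^{q-1}Y_{c,c+1}$. For $c>p$, the term $Y_{c,c+1}$ meets the union of the earlier terms in $Y_{c-1,c+1}$. Hence $Y'$ is acyclic.

Put $X_c:=X(M_{\alpha-e_c})$, and let $X'_c\subseteq X_c$ be obtained by forbidding $c$ at position $i$. Merging is a bijection from the boxes of $Y$ with $U_-\cap U_+=\{c\}$ to the boxes of $X_c$ outside $X'_c$. Since $(|U_-|-1)+(|U_+|-1)=|W_i|-1$, it preserves dimensions and the signs \eqref{sign}. Thus
\[C(Y,Y')\cong\bigoplus_c C(X_c,X'_c).\]
Each of $X_c$ and $X'_c$ is empty or acyclic. It remains to exclude the case in which only $X'_c$ is empty. In that case some word of $M_\alpha$ has value $c$ at $i$. Since $p<q$ and $X(M_\alpha)$ is connected, some edge of $X(M_\alpha)$ changes position $i$ from $c$ to another value. Its second endpoint lies in $X'_c$, a contradiction. So $C(Y,Y')$ is exact and $Y$ is acyclic.
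\end{proof}

A linear syzygy between two generators need not come from edges of the complex of boxes. The next lemma overcomes this difficulty for doubled sets.

\begin{lemma}\label{linear}
If $I(M[2])$ is linearly presented, then $M[2]$ is fully connected.
\end{lemma}

\begin{proof}
Write $w\setminus p$ for the word $w$ with its $p$-th entry deleted. Call a set $L$ of words of length $l$ \emph{convex} if $\{p:w\setminus p\in L\}$ is an interval, possibly empty, for each word $w$ of length $l+1$. The words $w\setminus p$ and $w\setminus(p+1)$ differ in at most one position. So by Proposition~\ref{syz}, a convex set with linearly presented ideal is fully connected. We show that $M$ is convex, and then that convexity passes to blow-ups.

Suppose $w\setminus p$ and $w\setminus r$ lie in $M$, and let $p<q<r$. The generators of $I(M[2])$ dividing $x_w^2$ have the form $x_w^2/(x_cx_d)$ with $c\le d$. They include those with $c=d=w(p)$ and with $c=d=w(r)$. Proposition~\ref{syz} joins these two by a sequence in which consecutive pairs $(c,d)$ share an entry. Some pair in the sequence therefore has $c\le w(q)\le d$. Choose $s\le q\le t$ with $w(s)=c$ and $w(t)=d$. The box of this generator has factors
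\[W_j=\begin{cases}\{w(j)\},&j<s,\\ \{w(j),w(j+1)\},&s\le j<t,\\ \{w(j+1)\},&j\ge t.\end{cases}\]
It lies in $M$ and contains $w\setminus q$. Hence $M$ is convex.

Now let $L$ be any convex set, let $L'$ be obtained by doubling position $i$, and let $w$ have length $l+2$. For $p\ne q$, write $p\sim q$ if deleting both positions from $w$ leaves a word of $L$. Convexity says that $s\sim p$ and $s\sim r$ imply $s\sim q$ for every $q\ne s$ between $p$ and $r$. Call $p$ \emph{good} if $w\setminus p\in L'$. This means that $p$ is related to both elements of
\[\{i+1,i+2\}\ \text{ if }p\le i,\qquad \{i,i+2\}\ \text{ if }p=i+1,\qquad \{i,i+1\}\ \text{ if }p\ge i+2.\]
Let $p<r$ be good. If $r\le i+1$, then $i+2$ is related to $p$ and $r$, while $i+1$ is related to $p$ and $\min(r,i)$. So all positions between $p$ and $r$ are good. The case $p\ge i+1$ is symmetric. Otherwise $p<i+1<r$. Then $i+1$ is related to $p$ and $r$, hence to $i$ and $i+2$. So $i+1$ is good, and the previous cases apply on either side of it. Thus $L'$ is convex.
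\end{proof}

\subsection{Collapsing}

This step ignores the order on $[m]$. Its ideas belong to the theory of ample sets. Isometry criteria appear in \cite{BCDK,CM}, contractibility for general products in \cite{CM}, and collapsibility in the binary case in \cite{CCMW}. We prove the version we need.

Call $T\subseteq[m]^n$ \emph{isometric} if for all distinct $u,v\in T$ there is a $j$ with $u(j)\neq v(j)$ and $u[j\to v(j)]\in T$. Put $[u,v]:=\prod_j\{u(j),v(j)\}$. By induction on Hamming distance, $T$ is isometric provided that $[u,v]$ contains a third point of $T$ whenever $u,v\in T$ have distance at least two.

The \emph{section} of $T$ at a coordinate along a nonempty set $P\subseteq[m]$ consists of the tuples on the other coordinates all of whose extensions by a value in $P$ lie in $T$. Sections at different coordinates commute. Call $T$ \emph{$2$-isometric} if $T$ and all its iterated sections along sets of size at most two are isometric.

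\begin{lemma}\label{collapse}
If $T$ is nonempty and $2$-isometric, then $X(T)$ is collapsible.
\end{lemma}

\begin{proof}
Write $T^P$ for the section at the first coordinate. We begin with two claims.

(a) \emph{If $T$ is isometric, $u\in T^P$, and $v\in T^{\{d\}}$, then $[u,v]$ meets $T^{P\cup\{d\}}$.} Choose $w\in T^{\{d\}}\cap[u,v]$ closest to $u$. For $c\in P\setminus\{d\}$, a step in $T$ from $(d,w)$ toward $(c,u)$ must change the first coordinate. Hence $(c,w)\in T$, as required.

(b) \emph{If $T$ and all $T^P$ with $|P|\le2$ are isometric, then every $T^P$ is isometric.} We induct on $|P|$. Choose distinct $c,d,e\in P$, and let $u,v\in T^P$ have distance at least two. By induction there are steps
\[u'=u[j\to v(j)]\in T^{P\setminus\{c\}},\quad v'=v[k\to u(k)]\in T^{P\setminus\{d\}},\quad v''=v[l\to u(l)]\in T^{P\setminus\{e\}},\]
at coordinates where $u$ and $v$ differ. If $k=l$, then $v'$ is a third point of $T^P$ in $[u,v]$. Otherwise we may assume $k\neq j$. Since $v'\in T^{\{c\}}$, claim (a) gives a point of $T^P$ in $[u',v']$. It agrees with $v$ at $j$ and with $u$ at $k$, so it is a third point.

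We prove the lemma by induction on $n$, the case $n=0$ being a point. Applying (b) to the iterated sections at the other coordinates shows that every $T^P$ is $2$-isometric. Let $L$ be the set of first entries of elements of $T$. Repeated use of (a) gives a point $u\in T^L$. By induction $X(T^P)$ is collapsible for each nonempty $P\subseteq L$. It collapses to $u$, because a collapsible complex collapses to a spanning tree and hence to any of its vertices.

The cells of $X(T)$ are the products $P\times W$ with $W\in X(T^P)$. Take the sets $P$ in order of decreasing size, and perform the collapses of $X(T^P)$ to $u$ on the cells $P\times W$. These are elementary collapses in the current complex, since for $P'\supsetneq P$ only the cell $P'\times\{u\}$ remains. At the end we are left with the simplex $L\times\{u\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{double} shows that (1) implies (2). Resolutions on complexes of boxes are linear, so (2) implies (3). Lemmas~\ref{linear} and~\ref{exchange} show that (3) implies (4). Clearly (5) implies (1).

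Assume (4), and let $\pi:[2n]\to[n]$ be the projection. We have $M_\alpha[2]=M[2]_\D$ for $D_a=\{J:|\pi(J)|\le\alpha_a\}$. So $M_\alpha[2]$ has the exchange property, by Lemmas~\ref{restrict} and~\ref{exchange}. Consider an iterated section of $M_\alpha$ along sets $P_j$ of size at most two. A point $u$ of this section gives a word of $M_\alpha[2]$: use the entries $\min P_j,\max P_j$ over each sectioned coordinate and $u(j),u(j)$ over the others. An exchange from the word of $u$ toward the word of $v$ lies over an unsectioned coordinate $j$ with $u(j)\ne v(j)$. The box of the new word shows that $u[j\to v(j)]$ is in the section. Thus $M_\alpha$ is $2$-isometric, and Lemma~\ref{collapse} gives (5).
\end{proof}

\subsection{Swapping and nonlinear syzygies}

Say that $M$ has the \emph{swapping property} if $\phi[i\to\psi(i)]\in M$ whenever $\phi,\psi\in M$ first differ at $i$ and $\phi(i)>\psi(i)$. This is the conclusion of the Swapping Lemma in \cite{BBK}, so the following proposition recovers the theorem proved there.

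\begin{proposition}\label{swap}
A nonempty set of words with the swapping property satisfies the conditions of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
In a swap, the value $\psi(i)$ occurs in $\phi$ only before position $i$, so the swap is an exchange. Of two distinct words, one can always be swapped toward the other. Hence the swapping property implies full connectivity, and it suffices to show that it passes to $M[2]$.

Let $\gamma,\gamma'\in M[2]$ first differ at a copy $l$ of $i$, with $\gamma(l)>\gamma'(l)=b$. A new vertex in the box of the word $\gamma[l\to b]$ has the form $\phi[i\to b]$, where $\phi$ is in the box of $\gamma$ and $\phi(i)=\gamma(l)$. The box of $\gamma'$ contains a word that agrees with $\phi$ before $i$ and has value $b$ at $i$. So $\phi[i\to b]\in M$.
\end{proof}

\begin{proposition}\label{gap}
Suppose $M$ is not fully connected. Let $d\ge1$ and $N=md$. Then $I(M[N])$ has a minimal first syzygy of degree greater than $Nn+d$.
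\end{proposition}

\begin{proof}
Choose $\alpha$ with $X(M_\alpha)$ disconnected. We claim that if $\gamma,\gamma'\in M[N]_{N\alpha}$ and $\deg\lcm(x_\gamma,x_{\gamma'})\le Nn+d$, then their boxes share a word of $M_\alpha$.

For each $a<m$, the numbers of entries at most $a$ in the two words differ by at most $d$. So the words differ in at most $(m-1)d<N$ positions. Let $V_i$ be the set of values at those copies of $i$ where they agree. For $J\subseteq[n]$, more than $N(|J|-1)$ positions of $\gamma$ have values in $V_J:=\bigcup_{i\in J}V_i$. Hence $\sum_{a\in V_J}\alpha_a\ge|J|$. Hall's marriage theorem now selects one element from each $V_i$, using each $a$ at most $\alpha_a$ times. This proves the claim.

Taking $\gamma'=\gamma$ shows that the box $W$ of $\gamma$ meets $M_\alpha$. A box has the swapping property, so $W_\alpha$ lies in one component of $X(M_\alpha)$. By the claim, this component is constant along any sequence in $M[N]_{N\alpha}$ of the kind in Proposition~\ref{syz}. Every component occurs, since we may repeat each entry of a word of $M_\alpha$ exactly $N$ times. The result follows from Proposition~\ref{syz}.
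\end{proof}

\section{Jam-free complexes}\label{properties}

We now fix the target $H$ and allow the test complex to vary.

\subsection{Chains and jams}

Let $C\subseteq[m]^2$ be a chain in the componentwise order. Call $(a,b)\in C$ \emph{rising}, \emph{falling}, or \emph{fixed} according as $a<b$, $a>b$, or $a=b$. We think of it as a token that wants to move from $a$ to $b$. After deleting the fixed elements, split $C$ into maximal consecutive blocks with a common direction, called \emph{runs}. The \emph{head} of a rising run is its greatest element, and the head of a falling run is its least element.

Let $\phi_C,\psi_C:C\to[m]$ be the two projections. Let $G_C$ be the complex on the ordered set $C$ whose faces are the subsets that both projections map injectively onto faces of $H$.

\begin{definition}
A head $h=(a,b)$ is \emph{blocked} by a face $\sigma\ni h$ of $G_C$ if
\[(\phi_C(\sigma)\setminus\{a\})\cup\{b\}\notin H.\]
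A \emph{jam} is a chain that has at least one run and whose heads are all blocked. We call $H$ \emph{jam-free} if it has no jam.
\end{definition}

\begin{example}
The graph with edges $15,24,25,34$ has the jam $(1,2)<(2,3)<(5,4)$. Its heads $(2,3)$ and $(5,4)$ are blocked because $35$ and $14$ are not edges. If $G$ has edges $13$ and $23$, then the only squarefree generators of $I_{G,H}$ are $x_1x_2x_5$ and $x_2x_3x_4$. They give a nonlinear minimal syzygy.
\end{example}

\begin{theorem}\label{targets}
For a simplicial complex $H$ on $[m]$, the following are equivalent.
\begin{enumerate}
\item $H$ is jam-free.
\item For all $G$ and $\alpha$, the complex $\ohom(G,H)_\alpha$ is empty or collapsible.
\item For all $G$, the complex $\ohom(G,H)$ supports a minimal free resolution of $I_{G,H}$.
\item For all $G$, the ideal $I_{G,H}$ is zero or has a linear resolution.
\item There is a constant $d$ such that, for all $G$, the first syzygies of $I_{G,H}$ are generated in degrees at most $|V(G)|+d$.
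\end{enumerate}
\end{theorem}

The proof rests on a correspondence between exchanges and unblocked heads. First observe that if $h=(a,b)$ is a rising head, then
\begin{equation}\label{head}
\text{every $(c,d)>h$ in $C$ satisfies $c>b$ or $c=d=b$.}
\end{equation}
Indeed, $c\ge d\ge b$ if $(c,d)$ is not rising. If it is rising, then a falling element $(c',d')$ separates it from $h$, and $c\ge c'>d'\ge b$. The symmetric statement holds for falling heads. In particular, the set in the definition of blocking always has $|\sigma|$ elements.

\begin{lemma}[Head Lemma]\label{heads}
\leavevmode
\begin{enumerate}
\item Let $\phi,\psi\in\Hom(G,H)$. If the chain $C=\{(\phi(i),\psi(i)):i\in[n]\}$ has an unblocked head, then there is an exchange from $\phi$ toward $\psi$.
\item Every chain $C$ with a run lies in a chain $C'$ with the same greatest nonfixed element and the following property. Every exchange from $\phi_{C'}$ toward $\psi_{C'}$ in $\Hom(G_{C'},H)$ is an unblocked head of $C$.
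\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry, let the unblocked head $(a,b)$ be rising. Let $i$ be the last position with $(\phi(i),\psi(i))=(a,b)$. By \eqref{head}, $\phi[i\to b]$ is a word and $\phi^{-1}(b)\subseteq\psi^{-1}(b)$. A face of $G$ containing $i$ gives a face of $G_C$ containing $(a,b)$. Since the head is unblocked, $\phi[i\to b]$ maps that face injectively onto a face of $H$.

(2) Between consecutive members $(a,b)<(a',b')$ of a rising run, insert all $(j,j+1)$ with $b\le j<a'$. In a falling run, insert all $(j+1,j)$ with $a\le j<b'$. The new elements are comparable with all fixed elements, so we obtain a chain $C'$. It has the same heads and the same greatest nonfixed element as $C$.

Let $h=(a,b)$ be an exchange, say rising. If $h$ is not a head, then the next member $(a',b')$ of its run in $C'$ has $a'\le b$. Since $\phi_{C'}[h\to b]$ is a word, $a'=b<b'$. This contradicts $\phi_{C'}^{-1}(b)\subseteq\psi_{C'}^{-1}(b)$. So $h$ is a head. It is unblocked in $C$ because $G_C\subseteq G_{C'}$ and $\phi_{C'}[h\to b]$ is a homomorphism. The falling case is symmetric.
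\end{proof}

\begin{proof}[Proof of Theorem~\ref{targets}]
If $H$ is jam-free, then every $\Hom(G[2],H)$ has the exchange property by Lemma~\ref{heads}(1). Theorem~\ref{main} and \eqref{homblow} give (2). Each of (2), (3), and (4) implies the next condition. If (5) holds, then every $\Hom(G,H)$ is fully connected by Proposition~\ref{gap} and \eqref{homblow}. Lemmas~\ref{exchange} and~\ref{heads}(2) then give an unblocked head in every chain that has a run.
\end{proof}

\subsection{Revlex truncations}

Requiring all revlex truncations to work leads to a smaller class with a simpler description.

\begin{definition}
A complex $H$ is \emph{weakly cointerval} if, for each $k$, its $k$-element faces have the swapping property when written as increasing words.
\end{definition}

\begin{theorem}\label{revlex}
The complex $\ohom(G,H)_\alpha^{\ge\beta}$ is empty or contractible for all $G$, $\alpha$, and $\beta$ if and only if $H$ is weakly cointerval. In that case the nonempty ones are collapsible.
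\end{theorem}

\begin{proof}
Let $H$ be weakly cointerval. If two homomorphisms first differ at $i$, then so do their restrictions to any face containing $i$. Hence a swap yields a homomorphism, and it raises the monomial in the revlex order. So Proposition~\ref{swap} applies to every nonempty $\Hom(G,H)^{\ge\beta}$.

Conversely, suppose all the sets $\Hom(G,H)^{\ge\beta}$ are fully connected. Let $A$ and $B$ be $k$-element faces with $x_A<x_B$. Let $C=\{(A(i),B(i)):i\in[k]\}$, and take $C'$ from Lemma~\ref{heads}(2). Its greatest nonfixed element is falling, so $x_{\phi_{C'}}<x_{\psi_{C'}}$. Put $x^\beta=x_{\phi_{C'}}$. An exchange from $\phi_{C'}$ toward $\psi_{C'}$ in $\Hom(G_{C'},H)^{\ge\beta}$ exists, and it must lower an entry. Since $C$ is itself a face of $G_C$, we conclude that
\begin{equation}\label{lower}
A[i\to B(i)]\in H\quad\text{for some falling head $(A(i),B(i))$ of $C$.}
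\end{equation}
This step brings two distinct faces closer and preserves their componentwise minimum. By induction, $\min(A,B)\in H$ for any two faces of equal size.

Finally, let $A$ and $B$ first differ at $i$, with $A(i)>B(i)$. The chain formed by $A$ and $\min(A,B)$ has a single run, which is falling and has its head at position $i$. Applying \eqref{lower} to this pair gives $A[i\to B(i)]\in H$.
\end{proof}

\begin{example}
Let $H$ consist of the complete graph on $[6]$ and the eight triangles $\{1,2\}\times\{3,4\}\times\{5,6\}$. It is weakly cointerval, but it is not cointerval in any vertex order. In such an order, a triangle $a<b<c$ would force all triangles $a'<b'<c$ with $a'\le a$ and $b'\le b$. No edge of $H$ lies in three triangles, so $b$ would always be among the first three vertices. This leaves room for only six triangles.
\end{example}

\section{Recognizing jam-free complexes}\label{recognition}

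In this section we make Theorem~\ref{targets} explicit for graphs and flag complexes. We then show that no efficient test exists in general unless $\mathrm P=\mathrm{NP}$.

\subsection{Graphs and flag complexes}

A \emph{segment} is an interval $[a,b]$ of $[m]$ with $a<b$. We write $[a,b]\le[c,d]$ if $a\le c$ and $b\le d$. For $a<b<c<d$, the pair $([a,b],[c,d])$ is
\begin{itemize}
\item \emph{opening} if $ad$ and $bc$ are edges of $H$ and $ac$ is not;
\item \emph{passing} if $ac$ and $bd$ are edges and $bc$ is not;
\item \emph{closing} if $ad$ and $bc$ are edges and $bd$ is not.
\end{itemize}

\begin{definition}
A \emph{ladder} consists of segments $\lambda_j\le\rho_j$ for $1\le j\le s$, where $s\ge2$ and $\max\rho_j\le\min\lambda_{j+1}$ for $j<s$. We require that $(\lambda_1,\lambda_2)$ is opening, that $(\rho_j,\lambda_{j+2})$ is passing for $j\le s-2$, and that $(\rho_{s-1},\rho_s)$ is closing.
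\end{definition}

\begin{theorem}\label{ladder}
A graph or flag complex $H$ is jam-free if and only if it has no ladder and satisfies the following condition.
\begin{itemize}
\item[$(*)$] If $\{a<b\}$ and $\{c<d\}$ are edges with $a\le c$ and $b\le d$, then $ad$ is an edge.
\end{itemize}
These conditions can be tested in time polynomial in $m$.
\end{theorem}

\begin{proof}
If $(*)$ fails, then $(a,c)<(b,d)$ is a jam. Given a ladder, regard $\lambda_j$ and $\rho_j$ as rising elements for odd $j$ and as falling elements for even $j$. They form a chain whose heads are $\rho_j$ for odd $j$ and $\lambda_j$ for even $j$. Each head is blocked by the pair in which it appears in the definition of a ladder. So this chain is a jam.

Conversely, assume $(*)$ and take a jam. Since $H$ is a graph or is flag, each head $h$ is blocked by an edge $\{h,w\}$. Choose one such \emph{blocker} $w$ for each head. It is not fixed, and by $(*)$ it lies in a different run. Passing repeatedly from a run to the run of its blocker gives a cycle of $r\ge2$ runs. Number these $1,\ldots,r$ from left to right, and call the steps of the cycle \emph{links}. We record a link by its two runs in increasing order. Segments underlying elements of different runs overlap in at most an endpoint.

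Run $j$ contains its head and the blocker of the preceding head on the cycle. If the run is rising, name their segments $\rho_j$ and $\lambda_j$ respectively. If it is falling, name them $\lambda_j$ and $\rho_j$. In both cases $\lambda_j\le\rho_j$. In the nonedge that witnesses a link, a segment $\lambda_j$ contributes its left end and a segment $\rho_j$ its right end. So a link $(j,k)$ is an opening pair $(\lambda_j,\lambda_k)$, a passing pair $(\rho_j,\lambda_k)$, or a closing pair $(\rho_j,\rho_k)$. The remaining possibility $(\lambda_j,\rho_k)$ is excluded by $(*)$. In particular, $\lambda_1$ lies in an opening link and $\rho_r$ in a closing link.

A \emph{partial ladder} is defined like a ladder, but with the last two segments $\rho$ and all conditions on them omitted. For $j<k$, call $(j,k)$ \emph{reached} if some partial ladder ends in $\lambda_j,\lambda_k$. Every opening link is reached. Say that a link $(j',k')$ \emph{spans} $k$ if $j'<k<k'$, or if $j'<k=k'$ and the link is closing. Every $k>1$ is spanned. For $k=r$ we use the closing link, and for $k<r$ we use that the cycle stays connected when $k$ is removed.

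Choose a reached pair $(j,k)$ such that every link spanning $k$ starts at or after $j$, with $k$ as large as possible. The opening link at $1$ shows that such a pair exists. If a closing link $(j',k')$ spans $k$, then adding $\rho_{j'}$ and $\rho_{k'}$ completes a ladder.

Otherwise, take a link $(j',k')$ spanning $k$ with $k'$ greatest, so that $k'>k$. If it is opening, then $(j',k')$ is reached. If it is passing, then adding $\rho_{j'}$ and $\lambda_{k'}$ shows that $(k,k')$ is reached. A link that starts before $k$ and spans $k'$ would also span $k$. It would be closing or end after $k'$, and both are impossible. So the new pair contradicts the choice of $k$. Hence a ladder exists.

Whether a partial ladder can be extended or completed depends only on its last two segments. Finding a ladder is therefore a reachability problem on $O(m^4)$ pairs of segments.
\end{proof}

\begin{example}
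Let $H$ be the graph on $[6]$ whose nonedges are $12,13,46,56$. It satisfies $(*)$ and has no passing pair. Its opening pairs have the form $([1,2],[3,d])$ and its closing pairs the form $([a,4],[5,6])$. A ladder would need $4\le3$, so $H$ is jam-free. The edges $14$ and $23$ show that $H$ is not weakly cointerval. By symmetry, neither is its reversal.
\end{example}

\subsection{The general case}

\begin{theorem}\label{hard}
Deciding whether a simplicial complex, given by its facets, is jam-free is coNP-complete. This holds already in dimension four.
\end{theorem}

\begin{proof}
A chain has at most $2m-1$ elements, so a jam together with its blocking faces is a short certificate. We reduce satisfiability to the existence of a jam. Take a formula in conjunctive normal form with variables $\xi_1,\ldots,\xi_v$ and $t\ge1$ clauses, and put $s=v+t+2$.

\emph{The construction.} Let $B$ consist of a vertex $o$ followed by $s$ consecutive blocks. Block $j$ has vertices $j_1<j_2<j_3<j_4$ and two \emph{moves}, $\{j_1,j_3\}$ and $\{j_2,j_4\}$. For $j\le v$, the \emph{markers} of the literals $\xi_j$ and $\neg\xi_j$ are $j_2$ and $j_3$ respectively.

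Declare the pair of blocks $(1,2)$ opening, each pair $(j,j+2)$ passing, and $(s-1,s)$ closing. For $1\le l\le t$, the markers of the pair $(v+l,v+l+2)$ are those of the literals in clause $l$. Every other declared pair has the single marker $o$. For a declared pair, choose one of its markers $f$ and moves $\{a<b\}$ and $\{c<d\}$ in its two blocks. The associated \emph{gadget} consists of three of the four triples in $\{f\}\times\{a,b\}\times\{c,d\}$. We omit $fac$, $fbc$, or $fbd$ according as the pair is opening, passing, or closing.

List all gadgets as $R_1,\ldots,R_N$. Place new vertices $y_1<\cdots<y_N<z_1<\cdots<z_N$, forming sets $Y$ and $Z$, before $B$. Let $H$ contain all sets of size at most four, together with the sets $\{y_p,z_q\}\cup T$, for triples $T\subseteq B$, such that
\[p+q\le N,\qquad\text{or}\qquad p+q=N+1\ \text{ and }\ T\in R_p.\]
This complex has polynomial size.

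\emph{A satisfying assignment gives a jam.} In block $j\le v$ choose the move $\{j_2,j_4\}$ if $\xi_j$ is true and $\{j_1,j_3\}$ otherwise. Choose any move in the other blocks. Orient the chosen moves to be alternately rising and falling. Add $(f,f)$ for every $f\in Y\cup Z\cup\{o\}$ and every marker $f$ of a true literal. This is a chain. As for a ladder, each head is blocked by way of a gadget $R_p$, now with $y_p$ and $z_{N+1-p}$ adjoined.

\emph{A jam gives a satisfying assignment.} Take a jam and choose a blocking face for each head. These faces have five elements. Discarding the elements outside them does not change the heads, so we may assume the jam lies in $Y^2\cup Z^2\cup B^2$.

Lowering $p$ or $q$ preserves membership in $H$. So $Y^2\cup Z^2$ contains no falling head, and hence no falling element. The projections $\{y_p,z_q\}\cup T$ and $\{y_{p'},z_{q'}\}\cup T'$ of a blocking face therefore satisfy $p\le p'$ and $q\le q'$. If $T=T'$, such a face blocks nothing. Thus the part of the jam in $B^2$ has a run, and its heads are heads of the whole jam. A face blocking one of these heads must have $p+q=N+1$. Then $p=p'$ and $T,T'\in R_p$.

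Keep only the elements of $B^2$ in the faces blocking these heads. The heads are unchanged, and all nonfixed elements are now oriented moves. Oppositely oriented moves in one block are incomparable, so each block is rising, falling, or unused. The omitted triples give the following rules.
\begin{itemize}
\item A rising head in block $j\le s-2$ forces block $j+2$ to be rising. A rising head in block $s-1$ or $s$ forces the other of these two blocks to be falling.
\item A falling head in block $j\ge3$ forces block $j-2$ to be falling. A falling head in block $1$ or $2$ forces the other of these two blocks to be rising.
\end{itemize}
Apply the rules to the last rising block and the first falling block. They show that both directions occur, that blocks $1,2$ have opposite directions, and that blocks $s-1,s$ do too.

Suppose blocks $j$ and $j+1$ have opposite directions, with $j\le s-2$. If $j$ is rising, it contains a head, so $j+2$ is rising. If $j$ is falling, the next falling block $j'\ge j+2$ exists and contains a head. Then $j'-2$ is falling, so $j'=j+2$. By induction all blocks are used and their directions alternate.

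Every block therefore contains a head, and each passing pair $(j,j+2)$ supplies the gadget that blocks one of its two heads. So every clause has a literal whose marker $f$ appears as $(f,f)$ in the chain. The element $(j_2,j_2)$ is incomparable with both orientations of $\{j_1,j_3\}$, and $(j_3,j_3)$ is incomparable with both orientations of $\{j_2,j_4\}$. Since block $j$ is used, the markers of $\xi_j$ and $\neg\xi_j$ cannot both appear. The selected literals are thus consistent, and the formula is satisfiable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A. Almousa and K. VandeBogert, \emph{Linear strands of initial ideals of determinantal facet ideals}, arXiv:2101.07279.

\bibitem{BCDK} H.-J. Bandelt, V. Chepoi, A. Dress, and J. Koolen, \emph{Combinatorics of lopsided sets}, European J. Combin. 27 (2006).

\bibitem{BBK} B. Braun, J. Browder, and S. Klee, \emph{Cellular resolutions of ideals defined by simplicial homomorphisms}, arXiv:1103.1275.

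\bibitem{BW} G. Brightwell and P. Winkler, \emph{Gibbs measures and dismantlable graphs}, J. Combin. Theory Ser. B 78 (2000).

\bibitem{CCMW} J. Chalopin, V. Chepoi, S. Moran, and M. Warmuth, \emph{Unlabeled sample compression schemes and corner peelings for ample and maximum classes}, J. Comput. System Sci. 127 (2022).

\bibitem{CM} V. Chepoi and M. Maat, \emph{Ample sets in Cartesian products}, arXiv:2607.04014.

\bibitem{Doc} A. Dochtermann, \emph{Hom complexes and homotopy theory in the category of graphs}, arXiv:math/0605275.

\bibitem{DE} A. Dochtermann and A. Engstr\"om, \emph{Cellular resolutions of cointerval ideals}, arXiv:1004.0713.

\bibitem{DGP} A. Dochtermann, B. Goeckner, and M. Pavelka, \emph{Chordality, syzygies, and shellability for hypergraphic analogues of interval graphs}, arXiv:2606.28610.

\bibitem{DM} A. Dochtermann and F. Mohammadi, \emph{Cellular resolutions from mapping cones}, arXiv:1311.4599.

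\bibitem{FGH} G. Fl{\o}ystad, B. M. Greve, and J. Herzog, \emph{Letterplace and co-letterplace ideals of posets}, arXiv:1501.04523.

\bibitem{Law} J. Lawrence, \emph{Lopsided sets and orthant-intersection by convex sets}, Pacific J. Math. 104 (1983).

\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{NR} U. Nagel and V. Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, arXiv:0712.2537.

\bibitem{Nem} A. Nematbakhsh, \emph{Linear strands of edge ideals of multipartite uniform clutters}, arXiv:1805.11432.

\bibitem{Yang} G. Yang, \emph{A homological theory of functions}, arXiv:1701.02302.

\end{thebibliography}

\end{document}
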